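\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,enumitem,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\SPA}{\mathrm{SPA}}

\begin{document}
\title{Speculation in Procurement Auctions with\\ Asymmetric Sellers or Multiple Units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A speculator who buys out sellers ahead of a procurement auction can withhold supply and raise the price. Deng (2023) shows, for identical sellers, a common offer and symmetric equilibria, that this scheme earns more under the second-price rule than under the first-price rule. I prove the ranking for arbitrary independent value distributions, individualized offers, and all equilibria in which nobody bids below his value. I also give sharp conditions under which the first-price rule deters speculation. In Deng's model, with any number of sellers, speculation loses money whenever a seller's expected value, truncated at the reserve price, is at least half the reserve price. The constant one half cannot be lowered. With identical sellers, the ranking extends to VCG and pay-as-bid auctions for any number of units. With asymmetric sellers and two units, it can be reversed.
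\begin{description}
\item[Keywords:] speculation, procurement, asymmetric auctions, multi-unit auctions, acquisition, free riding.
\item[JEL Classification Codes:] C72, D44, L41.
\end{description}
\end{abstract}

\section{Introduction}

\subsection{Motivation}
An auctioneer who announces a procurement gives outsiders time to buy up her suppliers. Private equity firms bought television stations before the FCC's Broadcast Incentive Auction, and \citet{DSSW} study the resulting incentive to reduce supply. \citet{Deng} models the purchases themselves. In his model a speculator offers one price to identical sellers and then enters a single-object auction with the items he has bought. The scheme is always profitable in a second-price auction (SPA). It is less profitable in a first-price auction (FPA), and a numerical example shows that it can be unprofitable there.

An auctioneer who wants to use this result faces three difficulties. First, her suppliers differ, and a speculator can offer them different prices. Comparisons of auction formats often fail without symmetry, and asymmetric first-price auctions can rarely be solved. Second, she needs a condition that tells her when the first-price rule keeps the speculator out. Third, she may be buying several units, as the FCC was. This paper addresses all three.

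\subsection{Overview of the Results}
The main result, Proposition \ref{rank}, removes symmetry from the ranking. Values are independent and otherwise arbitrary, the speculator can reach any given set of sellers, and he may offer each a different price. For every equilibrium of the FPA game, there is an equilibrium of the SPA game with the same acceptance probabilities and at least the same profit. With continuous distributions of full support, the comparison is strict whenever speculation in the FPA is profitable.

The proof does not solve any first-price auction. Once the speculator is known to be present, he earns only what he could secure against sellers who bid their values. Every seller who holds out can secure the same amount, less his own value. The speculator must therefore pay each seller for a free ride on the other purchases.

The same observation yields conditions for deterrence. Let $r$ be the reserve price, and let $m_j$ be the payoff that a zero-value bidder can secure against seller $j$ alone. Profit in the FPA is at most $(r-m_{(1)}-m_{(2)})^+$, where $m_{(1)}$ and $m_{(2)}$ are the two smallest of these numbers. The bound is attained (Proposition \ref{bound} and Example \ref{known}). In Deng's symmetric model, $m_j$ can be replaced by the larger number $\mu=E[\min\{v_i,r\}]$. Speculation then loses money whenever $\mu\ge r/2$, and for every number of sellers and every $\mu<r/2$ it is profitable for some distribution (Proposition \ref{mean}). In particular, if values are uniform on $[0,1]$, or have any mean of at least $1/2$, the FPA deters speculation for every reserve price and every number of sellers.

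Finally, I let the auctioneer buy $K$ units. With identical sellers, all three parts of Deng's result hold for every $K$, with the VCG auction in place of the SPA and the pay-as-bid auction in place of the FPA (Proposition \ref{multi}). One might expect a common generalization to asymmetric sellers and several units. That statement is false (Proposition \ref{reverse}).

\subsection{Related Literature}
The model and the question are due to \citet{Deng}.\footnote{References to numbered results in that paper follow arXiv:2203.03044.} His Proposition 5 is the symmetric case of my ranking, and I borrow his method of comparing the formats at equal acceptance probabilities. His Lemma 3 computes the speculator's first-price payoff in symmetric equilibria against identical sellers. Lemma \ref{payoff} below extends that formula to all equilibria and all distributions by a different argument. Deng also treats asymmetric sellers and limited access, but only in the SPA.

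Free riding by holdouts is a familiar obstacle to takeovers \citep{GH} and to monopolization by acquisition \citep{KZ}. Here its strength depends on the auction format. First-price auctions in which one bidder's value is commonly known are studied by \citet{Vickrey} and \citet{MP}. In \citet{GT}, such a bidder is a speculator who buys in order to resell, and he too fares badly under the first-price rule. \citet{MR} show that strong bidders tend to prefer the second-price rule. This works against my ranking, because it can make strong sellers cheaper to buy out before an FPA.

Two further tools are adapted from earlier work. The existence argument in Lemma \ref{exist} follows the ideas of \citet{Reny} and \citet{JS}. The tendency of multi-unit bidders to pool their bids in pay-as-bid auctions appears in \citet{EK}.

Section \ref{model} presents the model. Sections \ref{spa} and \ref{fpa} treat the two formats, and Section \ref{compare} compares them. Section \ref{units} considers several units, and Section \ref{conclusion} concludes. Proofs omitted from the text are in the Appendix.

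\section{Model}\label{model}
An auctioneer wants one item and sets a reserve price $r\in(0,1]$. Each seller in $\I=\{1,\dots,N\}$, $N\ge2$, owns one item. Values are private and independent, and seller $i$'s value has CDF $F_i$ on $[0,1]$. Atoms and gaps are allowed. A speculator owns nothing and values items at zero. All players are risk neutral. I write $\bar F=1-F$ for any CDF $F$, and $x^+=\max\{x,0\}$.

The speculator can reach a set $\A\subseteq\I$ of at least two sellers. He publicly offers prices $p_j\in[0,r]$ to any of them he chooses, and they accept or reject simultaneously. The set $S$ of sellers who accepted is announced. The other sellers then bid in the auction, together with the speculator if $S\neq\emptyset$. Ties are broken uniformly at random. I keep Deng's restrictions on bidding.

\begin{assumption}\label{bids}
\textup{In the SPA, sellers bid their values and the speculator submits a single bid of zero. In the FPA, nobody bids below his value.}
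\end{assumption}

Let $q_j$ be the probability that seller $j$ sells to the speculator, and let
\[
P(S)=\prod_{j\in S}q_j\prod_{j\notin S}(1-q_j).
\]
If $q_j<1$, let $G_j$ be the CDF of his value given that he keeps his item. Suppose that he has value $x$ and keeps his item while the set $T$ of other sellers accepts. Let $\pi_j(x;T)$ be the supremum of his auction payoff over all bids, and let $\pi_j(x)$ be its expectation over $T$. These functions are convex in $x$ with slopes in $[-1,0]$. Hence $x+\pi_j(x)$ is continuous and nondecreasing.

An \emph{equilibrium} for given offers is a profile of possibly mixed strategies satisfying Assumption \ref{bids} and two requirements. First, in each subgame with $P(S)>0$, bids form a Bayesian Nash equilibrium (BNE) for the posteriors $G_i$. Second, type $x$ of seller $j$ accepts only if $p_j\ge x+\pi_j(x)$, and rejects only if $p_j\le x+\pi_j(x)$. Every perfect Bayesian equilibrium satisfying Assumption \ref{bids} qualifies, so the upper bounds below apply to all of them.

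Strict comparisons use the following condition.

\begin{condition}\label{full}
Each $F_i$ is continuous and strictly increasing on $[0,1]$, with $F_i(0)=0$.
\end{condition}

The \emph{symmetric model} is Deng's baseline. In it, $\A=\I$, the sellers share a CDF $F$ with a positive density $f$ on $(0,1)$, and they are offered a common price. Sellers use a common strategy, and bids depend on $S$ only through $|S|$.

Let $\Pi$ be the speculator's expected profit, and let $U(S)$ be his expected auction revenue in subgame $S$. If $q_j>0$, let $\hat v_j\le r$ be the top of the support of the values at which $j$ accepts, and define
\[
w_j(T)=\hat v_j+\pi_j(\hat v_j;T)\ge \hat v_j .
\]
This is the price at which type $\hat v_j$ would just sell if he knew that $T$ accepts. By continuity, $p_j\ge \hat v_j+\pi_j(\hat v_j)=E[w_j(T)]$. Since $\Pi=\sum_{S\ne\emptyset}P(S)U(S)-\sum_jq_jp_j$, every equilibrium of either format satisfies
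\begin{equation}\label{account}
\Pi\le\sum_{S\ne\emptyset}P(S)\Big[U(S)-\sum_{j\in S}w_j(S\setminus\{j\})\Big].
\end{equation}
Throughout, terms with $P(S)=0$ are omitted.

\section{Speculation in Second-Price Procurement Auctions}\label{spa}
Fix a vector $q$ with $q_j\le F_j(r)$ for $j\in\A$ and $q_j=0$ otherwise. Define
\[
v_j^*=\inf\{x\ge0:F_j(x)\ge q_j\},\qquad
W^*_S(x)=\prod_{i\notin S}\min\Big\{1,\frac{\bar F_i(x)}{1-q_i}\Big\}.
\]
If each seller $i$ sells in the lowest fraction $q_i$ of his types, then $W_S^*(x)$ is the probability that all remaining sellers have values above $x$. The next result is a form of Deng's Proposition 6 that suits the comparison with \eqref{account}.

\begin{proposition}\label{spaprofit}
For suitable offers, the SPA game has an equilibrium with acceptance probabilities $q$ and profit
\begin{equation}\label{spapi}
\Pi^{\SPA}(q)=\sum_{|S|\ge2}P(S)\Big[\int_0^rW^*_S(x)\,dx-\sum_{j\in S}v_j^*\Big]
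-\sum_jP(\{j\})\int_0^{v_j^*}\big[1-W^*_{\{j\}}(x)\big]dx .
\end{equation}
\end{proposition}

Suppose that $\A=\I$ and Condition \ref{full} holds, and let all cutoffs equal a small $v>0$. The second sum in \eqref{spapi} vanishes. Each bracket in the first sum is at least $\int_0^r\prod_i\bar F_i-Nv>0$. Speculation is therefore profitable, as in Deng's Proposition 2$'$.

\section{Speculation in First-Price Procurement Auctions}\label{fpa}

\subsection{Equilibrium Characterization}
I first record that equilibria exist. The lemma also covers the multi-unit pay-as-bid auction of Section \ref{units}.

\begin{lemma}\label{exist}
If the remaining sellers have atomless posteriors, a first-price or pay-as-bid subgame has a BNE in which nobody bids below his value. If the posteriors are identical, it has one in which the sellers use a common strategy.
\end{lemma}

With atomless priors, the speculator can thus induce any cutoffs $v_j\le r$ with $F_j(v_j)<1$. Select a BNE in each subgame and set $p_j=v_j+\pi_j(v_j)$. I do not claim that an equilibrium exists for every vector of prices, or that equilibria are unique or have cutoffs. The results do not need these properties.

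Let $W_S(x)=\prod_{i\notin S}\bar G_i(x)$. The speculator's revenue turns out to be the same in every BNE.

\begin{lemma}\label{payoff}
In any equilibrium of the FPA game, if $S\ne\emptyset$ and $P(S)>0$, then
\begin{enumerate}[label=(\roman*)]
\item $U(S)=\sup_{0\le b<r}bW_S(b)$;
\item $\pi_j(x;S)\ge U(S)-x$ for every $j\notin S$ and every $x$.
\end{enumerate}
\end{lemma}

Part (i) holds because every seller whose value is below the speculator's highest bid undercuts that bid. Part (ii) holds because a seller can undercut the speculator's lowest bid. The subgame without the speculator is a general asymmetric FPA. For that subgame the following bound suffices.

\begin{lemma}\label{single}
In any equilibrium of the FPA game, if $P(\{j\})>0$, then
\[
U(\{j\})-w_j(\emptyset)\le-\int_0^{\hat v_j}\big[1-W_{\{j\}}(x)\big]dx .
\]
The inequality is strict if Condition \ref{full} holds, $\hat v_j<r$, and some $i\ne j$ has $q_i>0$ and $\hat v_i\le\hat v_j$.
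\end{lemma}

\subsection{Analysis of the Equilibrium}
Define $m_j=\sup_{0\le b<r}b\bar F_j(b)$. Let $m_{(1)}\le m_{(2)}$ be the two smallest of these numbers among the sellers in $\A$.

\begin{proposition}\label{bound}
For any offers and any equilibrium of the FPA game,
\[
\Pi\le\big(r-m_{(1)}-m_{(2)}\big)^+ .
\]
In particular, speculation is unprofitable if $F_i(r)+F_j(r)\le1$ for all distinct $i,j\in\A$.
\end{proposition}

The proof shows that a seller $j$ who holds out keeps at least the share $m_j/r$ of the revenue that the speculator would have earned with his item. If any two such shares add up to at least one, nothing is left for the speculator.

\begin{example}\label{known}
\textup{Let $N=2$, with commonly known values $c_1,c_2>0$ and $c_1+c_2<r$. Then $m_j=c_j$. The speculator offers $p_j=c_j$. If only seller $j$ rejects, the speculator bids $c_j$ and the seller mixes uniformly on $[c_j,c_j+\min\{c_1,c_2\}]$. This is a Bertrand equilibrium of the kind described by \citet{Blume}, and one of the same kind is played if both reject. A lone holdout earns zero, so both sellers accept. The profit $r-c_1-c_2$ attains the bound.}
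\end{example}

More can be said in the symmetric model. Deng (Lemma 3 and Proposition 3) shows that every equilibrium there has a cutoff $v\in[0,r]$, and that every such cutoff is induced by some price. Write $q=F(v)$, $P_k=\binom Nkq^k(1-q)^{N-k}$, and $\bar G(x)=\min\{1,\bar F(x)/(1-q)\}$. His profit formula can be rearranged as
\begin{equation}\label{sympi}
\Pi=P_1(U_1-y)+\sum_{k=2}^NP_k\,(U_k-kU_{k-1}),
\end{equation}
where $U_k=\max_{v\le b\le r}b\bar G(b)^{N-k}$ and $y=\int_0^r\bar G(x)^{N-1}dx$.\footnote{The cutoff structure and the inequality ``$\le$'' in \eqref{sympi} also follow from \eqref{account}, Lemma \ref{payoff}, and Lemma \ref{pab}(i)--(ii) with $K=1$.} Let
\[
\mu=E[\min\{v_i,r\}]=\int_0^r\bar F(x)\,dx ,
\]
and note that $\mu\ge m_j$.

\begin{proposition}\label{mean}
Consider the FPA in the symmetric model, with any $N\ge2$ and $r\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
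\item Every equilibrium with $q>0$ has $\Pi<(r-2\mu)^+$. Thus speculation loses money if $\mu\ge r/2$.
\item For every $\mu_0\in(0,r/2)$, there is a distribution with $\mu=\mu_0$ for which speculation is profitable.
\end{enumerate}
\end{proposition}

For $F(v)=v^\eta$, the condition $\mu\ge r/2$ reads $r^\eta\le(1+\eta)/2$. This gives an explicit deterrence region, valid for every $N$, in the family that Deng examines numerically for $N=2$.

\section{A Comparison of the Two Auction Formats}\label{compare}

\subsection{Profitability Ranking}

\begin{proposition}\label{rank}
Let the distributions $F_i$ and the set $\A$ be arbitrary. Take any offers and any equilibrium of the FPA game, with acceptance probabilities $q$ and profit $\Pi$. Then
\[
\Pi\le\Pi^{\SPA}(q).
\]
The inequality is strict if Condition \ref{full} holds and $\Pi>0$.
\end{proposition}

\begin{proof}
Almost all accepting types of seller $j$ lie at or below $\hat v_j$. Hence $q_j\le F_j(\hat v_j)\le F_j(r)$ and $v_j^*\le\hat v_j$. Also $\bar G_i\le\min\{1,\bar F_i/(1-q_i)\}$, so $W_S\le W_S^*$. I compare \eqref{account} with \eqref{spapi} term by term.

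Let $|S|\ge2$. Since $W_S$ is nonincreasing, Lemma \ref{payoff}(i) gives $U(S)\le\int_0^rW_S\le\int_0^rW_S^*$. Moreover $w_j\ge\hat v_j\ge v_j^*$. Therefore
\[
U(S)-\sum_{j\in S}w_j(S\setminus\{j\})\le\int_0^rW_S^*(x)\,dx-\sum_{j\in S}v_j^* .
\]
For $S=\{j\}$, Lemma \ref{single} gives
\[
U(\{j\})-w_j(\emptyset)\le-\int_0^{\hat v_j}\big[1-W_{\{j\}}(x)\big]dx\le-\int_0^{v_j^*}\big[1-W^*_{\{j\}}(x)\big]dx .
\]
Summing over $S$ proves the weak inequality.

Now suppose that Condition \ref{full} holds and $\Pi>0$. No seller accepts for sure, since that would require a price of at least $1\ge r$. The singleton terms in \eqref{account} are nonpositive, so some $S$ with $|S|\ge2$ and $P(S)>0$ has a positive term. Every $l\in S$ then has $\hat v_l<r$. Choose distinct $i,j\in S$ with $\hat v_i\le\hat v_j$. Then $P(\{j\})>0$, and Lemma \ref{single} is strict for $j$.
\end{proof}

Consequently, under Condition \ref{full} and with $\A=\I$, every FPA equilibrium yields strictly less than some SPA equilibrium. This contains Deng's Proposition 5. Strictness does require a hypothesis, since both formats yield $r-c_1-c_2$ in Example \ref{known}.

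\subsection{Welfare Comparison}
Deng's Corollary 2 ranks welfare under the hypothesis that every positive cutoff gives a negative FPA profit. Proposition \ref{mean} turns that hypothesis into a condition on one moment. Moreover, $\mu/r$ is the average of the decreasing function $\bar F$ over $[0,r]$, so $\mu/r\ge E[v_i]$.

\begin{corollary}
In the symmetric model, if $\mu\ge r/2$, the speculator buys nothing before an FPA. The FPA is then better than the SPA for the auctioneer and for efficiency, and worse for the sellers. If $E[v_i]\ge1/2$, this holds for every $N$ and every $r$.
\end{corollary}

\section{Extensions to Multiple Units}\label{units}
The auctioneer now buys up to $K$ items, where $1\le K<N$. The $K$ lowest bids not exceeding $r$ win, and the speculator may submit one bid for each item he holds. In the \emph{pay-as-bid} auction, each winning bid is paid its amount, and nobody bids below his value. In the \emph{VCG} auction, a bidder's $\ell$th winning item is paid the $(K-\ell+1)$th lowest rival bid, capped at $r$, and everyone bids truthfully. For $K=1$ these formats give the outcomes of the FPA and the SPA. Inequality \eqref{account} continues to hold.

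\subsection{Identical Sellers}
Consider the symmetric model with cutoff $v$ and posterior $G$. Index subgames by the number $k$ of items the speculator holds, and write $U_k$ and $w_k$ for $U(S)$ and $w_j(S)$ when $|S|=k$. Let $\bar k=\min\{k,K\}$, and define
\[
Q_{k,\ell}(x)=\Pr\big[\Bin(N-k,G(x))\le K-\ell\big],\qquad Z_k=Q_{k+1,k+1}.
\]
Thus $Z_k(x)$ is the probability that a remaining seller of type $x<r$ wins the VCG auction. It is zero for $k\ge K$. In that auction,
\begin{equation}\label{vcg}
U_k^V=\sum_{\ell=1}^{\bar k}\int_0^rQ_{k,\ell}(x)\,dx,\qquad w_k^V=v+\int_v^rZ_k(x)\,dx .
\end{equation}
The next lemma shows that pay-as-bid pricing hurts the speculator and helps the marginal holdout in every subgame.

\begin{lemma}\label{pab}
In the symmetric model, consider an equilibrium of the pay-as-bid game with price $p<r$ and acceptance probability $q>0$.
\begin{enumerate}[label=(\roman*)]
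\item There is a cutoff $v\in(0,r)$ such that almost all types below $v$ accept and all types above $v$ reject.
\item $w_k\ge w_k^V$ for $0\le k<N$.
\item $U_k\le U_k^V$ for $1\le k\le N$, with strict inequality for $k=1$.
\item $w_k\ge rQ_{k,\bar k}(r)$ for $1\le k<N$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{multi}
In the symmetric model, the following hold for all $1\le K<N$.
\begin{enumerate}[label=(\roman*)]
\item Speculation is profitable in the VCG auction.
\item Every equilibrium of the pay-as-bid game yields strictly less profit than some equilibrium of the VCG game.
\item If $f\le1/(N^2r)$ on $[0,r]$, speculation is unprofitable in the pay-as-bid auction.
\end{enumerate}
\end{proposition}

The condition in (iii) holds for any bounded density once the reserve price is low enough. I do not claim that its constant is sharp.

\subsection{Asymmetric Sellers}
Propositions \ref{rank} and \ref{multi} have no common generalization, even when the speculator can reach every seller.

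\begin{proposition}\label{reverse}
There is a market with $K=2$, $N=5$ and $\A=\I$ in which some equilibrium of the pay-as-bid game yields a profit strictly above the supremum of profits over all offers and equilibria of the VCG game.
\end{proposition}

In the example, two sellers are known to have value zero. Under pay-as-bid pricing each of them earns only his security payoff, so both are cheap to buy out. With one unit, the speculator would himself be held to a security payoff and would lose by withholding the second item. With two units he sells both, and he profits from bidding for them jointly.

\section{Conclusion}\label{conclusion}
With one unit, the first-price rule limits speculation at least as well as the second-price rule for all independent value distributions. With identical sellers, the same ranking holds for any number of units. It can fail when sellers differ and several units are bought. In the symmetric single-unit model, a reserve price of at most twice the expected truncated value removes the speculator altogether, and the factor two is the best possible.

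The analysis assumes that offers are simultaneous and that purchases are disclosed before bidding. I have not determined whether the condition $\mu\ge r/2$ remains sufficient when identical sellers receive different offers. Proposition \ref{bound} covers that case under a stronger condition.

\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition \ref{spaprofit}]
Let seller $j$ accept below $v_j^*$, reject above it, and randomize at $v_j^*$ so that he accepts with probability $q_j$. A holdout earns zero if anyone else accepts. Otherwise type $x\le r$ earns $\int_x^rW^*_{\{j\}}$. To each $j$ with $q_j>0$, offer
\[
p_j=v_j^*+\prod_{i\ne j}(1-q_i)\int_{v_j^*}^rW^*_{\{j\}}(x)\,dx\le r .
\]
Type $v_j^*$ is indifferent and $x+\pi_j(x)$ is nondecreasing, so these decisions are optimal. Revenue in subgame $S$ is $\int_0^rW_S^*$. Subtracting $\sum_jq_jp_j$ from expected revenue gives \eqref{spapi}.
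\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
Record an absent bid as a bid of 2. For each $n$, allow only bids in $\{0,r/n,\dots,r,2\}$ that are at least the bidder's value. By the usual fixed-point argument \citep{MW}, this game has an equilibrium in distributional strategies, symmetric across sellers with equal posteriors. Pass to a subsequence along which the joint law of values, bids and allocation converges weakly. In the limit, the bidders' value--bid pairs are independent, with laws $\sigma_i$. No bid is below value, and the lowest admissible bids win, with ties resolved in some way. Payoffs are continuous in values, bids and allocation, so the equilibrium payoffs converge to the payoffs $u_i$ in this limit.

Let $\bar u_i$ be the supremum of what $i$ could earn against $\sigma_{-i}$ if he won all ties. In the $n$th game he can lower any bid by $\varepsilon$ and round down to the grid, abstaining if the result is below his value. Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $u_i\ge\bar u_i$. Margins are nonnegative, so $u_i$ is at most the payoff that $\sigma_i$ would yield if $i$ won all ties. That payoff is at most $\bar u_i$. Hence all three are equal, and almost surely nobody loses a tie on a bid with a positive margin.

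A tie between different bidders involves a seller, and almost surely occurs at one of the countably many atoms of the bid distributions. Sellers' values are atomless. So the tied bid almost surely exceeds the value of every seller who makes it, and is therefore also positive. It follows that ties which affect the allocation have probability zero. Thus $\sigma$ gives each bidder $\bar u_i$ under the actual tie-breaking rule, and no deviation gives more.
\end{proof}

\begin{proof}[Proof of Lemma \ref{payoff}]
Write $U=U(S)$. Sellers do not bid below their values, so $U\ge bW_S(b)$ for every $b<r$. Both claims are immediate if $U=0$ or $S=\I$, so assume otherwise.

Let $B$ be the lowest bid by a seller, with $B=\infty$ if there is none, and let $J(b)=b\Pr[B\ge b]$. A speculator whose lowest bid is $b\le r$ earns at most $J(b)$, and he can approach $J(b)$ by bidding slightly less. Hence $U=\sup_{b\le r}J(b)$. Almost surely his bid attains this supremum and he wins all ties. Since $J$ is upper semicontinuous, $J=U$ on the whole support of his bid. Let $\underline b$ and $\bar b$ be the ends of that support.

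(i) Since $U>0$, we have $\Pr[B\ge\bar b]>0$. A seller with value $x<\bar b$ can therefore win with positive probability by bidding in $(x,\bar b)$, so his payoff is positive. In equilibrium, sellers' bids of $\bar b$ or more almost surely lose. Hence almost every type below $\bar b$ bids below $\bar b$, and
\[
U=\bar b\Pr[B\ge\bar b]\le\bar b\lim_{b\uparrow\bar b}W_S(b)\le\sup_{b<r}bW_S(b).
\]

(ii) A seller who bids just below $\underline b$ wins with probability at least $\Pr[B\ge\underline b]=U/\underline b$, which is at most one. If $x<\underline b$, then $\pi_j(x;S)\ge(\underline b-x)U/\underline b\ge U-x$. If $x\ge\underline b$, then $U-x\le0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{single}]
Write $W=W_{\{j\}}$, $\hat v=\hat v_j$, $w=w_j(\emptyset)$, and $L=\int_0^{\hat v}(1-W)$. In subgame $\emptyset$, a bid $b<r$ by seller $j$ wins with probability at least $W(b)$. For $b\ge\hat v$, this gives
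\begin{equation}\label{high}
w\ge\hat v+(b-\hat v)W(b)=bW(b)+\hat v[1-W(b)]\ge bW(b)+L .
\end{equation}
For $b\le\hat v$,
\begin{equation}\label{low}
w\ge\hat v=\int_0^{\hat v}W(x)\,dx+L\ge bW(b)+L .
\end{equation}
Take the supremum over $b$ and apply Lemma \ref{payoff}(i).

Under the additional hypotheses, $\hat v>0$ and $W$ is continuous with $W(0)=1$. So $bW(b)$ has a maximizer $b^*$ in $[0,r]$, and $W(b^*)>0$. By continuity, \eqref{high} also holds at $b=r$. There are three cases.
\begin{itemize}
\item If $b^*>\hat v$, then $W(b^*)<W(\hat v)$, because $\bar G_i$ is strictly decreasing on $[\hat v_i,1]$. The last inequality in \eqref{high} is then strict.
\item If $b^*<\hat v$, the last inequality in \eqref{low} is strict, because $W$ is positive just to the right of $b^*$.
\item If $b^*=\hat v$, a bid slightly above $\hat v$ wins with positive probability, so the first inequality in \eqref{low} is strict.
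\end{itemize}
In each case $w>b^*W(b^*)+L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Let $|S|\ge2$, $P(S)>0$, and $j\in S$. I claim that
\begin{equation}\label{share}
w_j(S\setminus\{j\})\ge\frac{m_j}{r}\,U(S).
\end{equation}
Take $b,x\in[0,r)$ with $\bar F_j(x)>0$, and put $b'=bx/r\le\min\{b,x\}$. By Lemma \ref{payoff}(i), it suffices to show that $w_j(S\setminus\{j\})\ge b'\bar F_j(x)W_S(b)$. This is clear if $b'\le\hat v_j$. If $b'>\hat v_j$, almost all types above $b'$ reject. Then $q_j<1$, so subgame $S\setminus\{j\}$ has positive probability, and $\bar G_j(b')\ge\bar F_j(b')\ge\bar F_j(x)$. Both parts of Lemma \ref{payoff} now give
\[
w_j(S\setminus\{j\})\ge U(S\setminus\{j\})\ge b'\bar G_j(b')W_S(b')\ge b'\bar F_j(x)W_S(b).
\]
This proves \eqref{share}.

Since $0\le U(S)\le r$, the bracket for $S$ in \eqref{account} is at most $(r-m_{(1)}-m_{(2)})^+$. The singleton brackets are nonpositive by Lemma \ref{single}. This proves the bound. The last statement follows from $m_j\ge r\bar F_j(r)$.
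\end{proof}

The proof of Proposition \ref{mean} uses the following inequality.

\begin{lemma}\label{binom}
Let $0<z\le1$ and $\rho=z/(2-z)$. For every $n\ge1$,
\[
\Sigma_n:=\sum_{i=0}^{n-1}\binom ni z^{n-i}(1-i\rho)^+\le nz .
\]
\end{lemma}

\begin{proof}
First let $n\le1+2/z$. Since $\rho\ge z/2$, we have $(1-i\rho)^+\le1-iz/2$ for $i\le n-1$. Put $T_k=\binom nkz^k$, so that $(n-k)zT_k=(k+1)T_{k+1}$. With $k=n-i$,
\[
\Sigma_n\le\sum_{k=1}^n\Big(T_k-\frac{k+1}2T_{k+1}\Big)=T_1+\sum_{k=2}^n\Big(1-\frac k2\Big)T_k\le nz .
\]
Now let $n>2/z$. Only indices $i<1/\rho=2/z-1$ contribute to $\Sigma_n$ and $\Sigma_{n+1}$. Such indices satisfy $i\le1+n(1-z)$, or equivalently $nz\le n+1-i$. So the $i$th term of $\Sigma_{n+1}$ is the $i$th term of $\Sigma_n$ multiplied by
\[
\frac{z(n+1)}{n+1-i}\le\frac{n+1}n .
\]
Hence $\Sigma_{n+1}/(n+1)\le\Sigma_n/n$. The first case includes an integer above $2/z$, so induction completes the proof.
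\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
(i) If $q=1$, then $p=r$ and $\Pi=r-Nr<0$. Let $0<q<1$, and define
\[
\rho=\frac q{1-q},\qquad c_k=1-(N-k)\rho,\qquad A=\sum_{k=1}^N(k-1)P_k=Nq-1+(1-q)^N .
\]
Since $(k+1)P_{k+1}=(N-k)\rho P_k$, formula \eqref{sympi} reads $\Pi=\sum_{k=1}^Nc_kP_kU_k-P_1y$. The same identity gives $\sum_kc_kP_k-P_1=-A$. Also
\[
0\le U_k-v\le\int_v^r\bar G^{N-k},\qquad y-v=\int_v^r\bar G^{N-1}.
\]
Therefore
\begin{equation}\label{phi}
\Pi\le-Av+\int_v^r\varphi(\bar F(x))\,dx,\qquad
\varphi(u)=\sum_{k=1}^N\binom Nkq^kc_k^+u^{N-k}-Nqu^{N-1}.
\end{equation}
It suffices to find $C$ with $0<C\le\min\{A,1\}$ such that
\begin{equation}\label{line}
\varphi(u)\le C(1-2u)\quad\text{for all }u\in[0,1-q].
\end{equation}
Indeed, $1-2\bar F>-1$ on $(0,v]$, so \eqref{phi} and \eqref{line} give
\[
\Pi<C\int_0^r(1-2\bar F)=C(r-2\mu)\le(r-2\mu)^+ .
\]

\emph{Case 1: $q\le1/2$.} Let $d_k=\binom Nkq^kc_k^+2^{k-N}$. Lemma \ref{binom} with $z=2q$ says that $\sum_kd_k\le Nq2^{1-N}$. Put $t=2u$. Then
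\[
\varphi(u)\le\sum_kd_k\big(t^{N-k}-t^{N-1}\big)\le(1-t)\sum_k(k-1)d_k .
\]
The last step uses $t^{N-k}-t^{N-1}=(1-t)\sum_{i=N-k}^{N-2}t^i$, where the sum is at most $k-1$ if $t\le1$ and at least $k-1$ if $t\ge1$. Take $C=\sum_k(k-1)d_k>0$. Since $1/2\le1-q$, we have $d_k\le P_k$, so $C\le A$. Also $C\le(N-1)Nq2^{1-N}\le N(N-1)2^{-N}<1$.

\emph{Case 2: $q>1/2$.} Now $c_k^+=0$ for $k<N$, so $\varphi(u)=q^N-Nqu^{N-1}$. If $N=2$, then $\varphi(u)\le q^2(1-2u)$, and $C=q^2=A$ works. If $N\ge3$, use $u<q$ and $q+u\le1$ to obtain
\[
\varphi(u)\le q(q^{N-1}-u^{N-1})\le q(q-u)(q+u)^{N-2}\le q(1-2u).
\]
Here $C=q$ works, because $(N-1)q\ge1$ implies $A\ge q$.

(ii) Let $u=\mu_0/r<1/2$. Let $F_n$ put weight $1/n$ on the uniform distribution on $[0,1]$, and split the remaining weight between the uniform distributions on $[0,1/n]$ and $[1-1/n,1]$. For large $n$, the split can be chosen so that $\int_0^r\bar F_n=\mu_0$. Then $\bar F_n(x)\to u$ for every $x\in(0,1)$.

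Fix $q\in(0,1-u)$, and put $g=u/(1-q)$. The cutoffs $F_n^{-1}(q)$ tend to zero. Hence $U_k\to rg^{N-k}$ and $y\to rg^{N-1}$, and \eqref{sympi} tends to
\[
r\sum_{k=2}^NP_k\,g^{N-k}(1-kg).
\]
As $q\to0$, this expression divided by $q^2$ tends to $r\binom N2u^{N-2}(1-2u)>0$. Choose $q$ small and then $n$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pab}]
Types above $p<r$ reject. So $q<1$, every subgame has positive probability, $G$ is atomless, and $G(x)<1$ for $x<1$. Let $v\le p$ be the bottom of the support of $G$. In subgame $k$, let $n=N-k$ be the number of sellers, $\omega(b)$ a seller's probability of winning with bid $b$, and $\pi_k(x)$ his payoff. If $b$ is optimal for type $x$, then $-\omega(b)$ is a subgradient of $\pi_k$ at $x$. Also $\pi_k(r)=0$.

\emph{Step 1: sellers' bids when $k<K$.} Each type $x<r$ has a positive payoff, since a bid in $(x,r)$ wins whenever the other sellers' values exceed it. Let $x<x'<r$ have optimal bids $b$ and $b'$. Adding their incentive constraints gives $\omega(b)\ge\omega(b')>0$. If $b>b'$, these probabilities are equal, and type $x'$ strictly prefers $b$. Hence $b\le b'$.

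An optimal bid $b$ of type $x<r$ satisfies $\omega(b)=\omega(b-)$, since otherwise he would bid slightly less. Almost surely, only lower types bid strictly less than $b$. It follows that
\begin{equation}\label{win}
\omega(b)\ge Z_k(x).
\end{equation}

\emph{Step 2: parts (i) and (ii).} In subgame $0$, take a type $x<r$ with $G(x)>0$ who has an optimal bid. With positive probability, all other sellers have lower values and so bid weakly less. Since $N>K$, he wins with probability less than one. Such types exist arbitrarily close to $v$. By convexity, $x+\pi_0(x)$ is strictly increasing on $[v,1]$, and hence so is $x+\pi_j(x)$. Rejecting types approach $v$, so $v+\pi_j(v)\ge p$, and all types above $v$ reject. Almost all types below $v$ accept, by the definition of $v$. Since $q>0$, we have $v>0$. This proves (i).

Now $G$ has a positive density on $(v,1)$, and integrating \eqref{win} gives (ii) for $k<K$. For $k\ge K$, part (ii) says only that $w_k\ge v$.

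\emph{Step 3: the speculator bids the same amount for all $\bar k$ items.} Let $1\le k<N$. Let $H(b)$ be the probability that a given seller bids strictly less than $b$, and let $B_\ell(t)=\Pr[\Bin(n,t)\le K-\ell]$. Order the speculator's $\bar k$ lowest bids as $b_1\le\dots\le b_{\bar k}$, recording a missing bid as $r$. His payoff is at most
\[
J(b_1,\dots,b_{\bar k})=\sum_\ell b_\ell B_\ell(H(b_\ell)),
\]
and he can approach $J$ by lowering his bids slightly. As in Lemma \ref{payoff}, every vector in the support of his strategy maximizes $J$, with value $U_k$. No seller bids below $v$, so a maximizer has $b_1\ge v>0$ and $U_k>0$. Almost surely, he wins all ties.

Suppose that a maximizer is not constant. Let $b<b'$ be its two lowest levels, taken on the index sets $I$ and $I'$. Write $t=H(b)$, $t'=H(b')$, and $B_I=\sum_{\ell\in I}B_\ell$. Neither block gains by moving to the other's level, so
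\begin{equation}\label{blocks}
bB_I(t)\ge b'B_I(t'),\qquad b'B_{I'}(t')\ge bB_{I'}(t).
\end{equation}
We have $B_I(t)>0$, since otherwise $J=0$. The first inequality then gives $B_I(t')<B_I(t)$. Hence $t<t'$, and $K-\ell'<n$ for all $\ell'\in I'$. The second inequality gives $B_{I'}(t')>0$, so $t'<1$.

For $\ell\in I$ and $\ell'\in I'$, put $\lambda=t/(1-t)$. Then
\[
\frac{B_\ell(t)}{B_{\ell'}(t)}=1+\frac{\sum_{K-\ell'<i\le K-\ell}\binom ni\lambda^i}{\sum_{i\le K-\ell'}\binom ni\lambda^i},
\]
which is strictly increasing in $t$. Summing over pairs gives $B_I(t')B_{I'}(t)>B_I(t)B_{I'}(t')$. Multiplying the two inequalities in \eqref{blocks} gives the opposite, a contradiction.

\emph{Step 4: part (iii).} For $k=N$, both formats yield $Kr$. Let $k<N$, and let $\bar b$ be the top of the support of the speculator's common bid. Since $H(\bar b)\le G(\bar b)$, there is $\bar x\in[v,\bar b]$ with $G(\bar x)=H(\bar b)$. Then $U_k=\bar b\sum_\ell Q_{k,\ell}(\bar x)$. It suffices to show that, for each $\ell\le\bar k$,
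\begin{equation}\label{unit}
\bar b\,Q_{k,\ell}(\bar x)\le\bar x\,Q_{k,\ell}(\bar x)+\int_{\bar x}^rQ_{k,\ell}(x)\,dx\le\int_0^rQ_{k,\ell}(x)\,dx .
\end{equation}
The second inequality holds because $Q_{k,\ell}$ is nonincreasing. The first is clear if $\bar x=\bar b$.

If $k\ge K$, sellers' bids of $\bar b$ or more almost surely lose. Each type $x<\bar b$ can earn a positive payoff by bidding in $(x,\bar b)$. Hence $H(\bar b)=G(\bar b)$ and $\bar x=\bar b$.

Let $k<K$ and $\bar x<\bar b$, and put $h=K-k\le n-1$. By Step 1, almost all types in $(\bar x,r)$ bid at least $\bar b$. They rank behind all of the speculator's bids, and so compete with the other sellers for $h$ units. No positive mass of them uses the same bid $b$. Otherwise all $n>h$ sellers would tie at $b$ with positive probability, contradicting $\omega(b)=\omega(b-)$. So almost every type $x\in(\bar x,r)$ wins with probability exactly $Z_k(x)$, and
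\[
(\bar b-x)Z_k(x)\le\pi_k(x)=\int_x^rZ_k .
\]
Letting $x\downarrow\bar x$ gives $\bar b-\bar x\le\int_{\bar x}^rZ_k(x)\,dx/Z_k(\bar x)$.

With $t=G(x)$,
\[
\frac{Q_{k,k}(x)}{Z_k(x)}=\frac{\Pr[\Bin(n,t)\le h]}{\Pr[\Bin(n-1,t)\le h-1]}
=1+\frac{\binom{n-1}h}{\sum_{i<h}\binom{n-1}it^{i-h}(1-t)^{h-1-i}},
\]
which is strictly increasing on $(v,r)$. By the ratio formula in Step 3, $Q_{k,\ell}/Q_{k,k}$ is nondecreasing for $\ell\le k$. Hence $Z_k(x)/Z_k(\bar x)<Q_{k,\ell}(x)/Q_{k,\ell}(\bar x)$ for $x\in(\bar x,r)$. The first inequality in \eqref{unit} follows, strictly.

It remains to check strictness for $k=1$ when $\bar x=\bar b$. If $\bar b<r$, the first inequality in \eqref{unit} is strict. If $\bar b=r$, the second is strict, because $Q_{1,1}$ is strictly decreasing on $[v,r]$.

\emph{Step 5: part (iv).} Let $\underline b\ge v$ be the bottom of the support of the speculator's bid. A seller who bids just below $\underline b$ wins with probability at least $B_1(H(\underline b))$. Therefore
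\[
w_k\ge v+(\underline b-v)B_1(H(\underline b))\ge\underline b\,B_1(H(\underline b))\ge U_k/\bar k .
\]
Finally, $H(r)\le G(r)$ gives $U_k\ge J(r,\dots,r)\ge\bar k\,rQ_{k,\bar k}(r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
In the VCG game, the price that makes type $v\in(0,r)$ indifferent induces the cutoff $v$. It yields
\[
\Pi^V(v)=\sum_{k=1}^NP_k\,(U_k^V-kw^V_{k-1}).
\]

(i) For $k\le K$, \eqref{vcg} gives $U_k^V-kw_{k-1}^V=\sum_{\ell\le k}\int_0^r(Q_{k,\ell}-Q_{k,k})\ge0$. For $k>K$, we have $w_{k-1}^V=v$ and $U_k^V\ge\int_0^r\bar F^N$. These terms are positive for small $v$. Since $N>K$, it follows that $\Pi^V(v)>0$.

(ii) If $p=r$ or $q=0$, the pay-as-bid profit is nonpositive, and (i) applies. Otherwise, \eqref{account} and Lemma \ref{pab} give
\[
\Pi\le\sum_{k=1}^NP_k\,(U_k-kw_{k-1})<\Pi^V(v).
\]

(iii) Again assume $p<r$ and $q>0$. Since $q\le F(r)\le1/N^2$, the density of $G$ on $[v,r]$ is at most a number $L$ with
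\[
Lr=\frac1{N^2-1}\le\frac4{(N+1)^2}.
\]
Let $\gamma=G(r)\le Lr$. I show that $U_k\le kw_{k-1}$ for each $k$. For $k=1$, this follows from $U_1\le U_1^V=w_0^V\le w_0$.

Let $2\le k\le K$. Put $n=N-k$, $a=K-k+1$, and $D=\int_v^r\Pr[\Bin(n,G(x))\ge a]\,dx$. Lemma \ref{pab}(iii) gives $U_k\le kr-D$. Moreover,
\[
\Pr[\Bin(n+1,\gamma)\ge a+1]=(n+1)\int_0^\gamma\Pr[\Bin(n,t)=a]\,dt\le(n+1)LD .
\]
So Lemma \ref{pab}(iv) gives $w_{k-1}\ge r-r(n+1)LD$. Since $k(n+1)\le(N+1)^2/4$, we obtain $kw_{k-1}\ge kr-D\ge U_k$.

Let $k>K$. Lemma \ref{pab}(iv) gives $w_{k-1}\ge r(1-\gamma)^{N-k+1}\ge r[1-(N-K)\gamma]$. Since $(K+1)(N-K)\le(N+1)^2/4$, this is at least $rK/(K+1)$. Hence $kw_{k-1}\ge Kr\ge U_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reverse}]
Let $r=1/2$, $s=1/20$, $u=1-s$, and $a=ru^3$. Sellers 1 and 2 have value zero. Sellers 3, 4 and 5, called the fringe, have a common continuous CDF with
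\[
\bar F(x)=\min\{1,(a/x)^{1/3}\}\quad\text{for }x\le r .
\]
The remaining mass $\bar F(r)=u$ is uniform on $[r,1]$.

\emph{Pay-as-bid.} The speculator offers $a$ to sellers 1 and 2 and makes no other offer. If either rejects, the auction has two zero-value bidders with one item each. Let both bid $a$, and let the fringe bid truthfully. This is a BNE: a zero-value bidder who bids $b\in(a,r]$ earns $b\bar F(b)^3=a$, and no fringe seller can win at a profit. It is therefore optimal for sellers 1 and 2 to accept.

The subgame in which both accept has a BNE by Lemma \ref{exist}. By bidding just below $r$ for both items, the speculator secures a revenue arbitrarily close to $r(2u^3+3su^2)$. His profit is thus at least
\begin{equation}\label{pabex}
3rsu^2=r(3s-6s^2+3s^3).
\end{equation}

\emph{VCG.} Take any offers and any equilibrium. Items 1 and 2 are always bid at zero, so a fringe seller earns nothing by rejecting. Fringe seller $i$ therefore accepts with some probability $q_i\in[0,s]$, at an expected cost to the speculator of $q_ix(q_i)$, where $x(q)=a/(1-q)^3\in[a,r]$. If seller 1 or 2 rejects, he earns
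\[
D=\int_0^r\prod_{i=3}^5\min\{\bar F(x),1-q_i\}\,dx ,
\]
whatever the other does. So each of them sells only at a price of at least $D$. I bound the expected profit conditional on how many of the two sell.

If neither sells, revenue is zero and profit is nonpositive.

If exactly one sells, revenue is at most $r$. The event that no fringe seller accepts contributes exactly $D$ to expected revenue. Profit is therefore at most $(r-a)\sum_iq_i\le9rs^2$.

If both sell, profit is at most $R-2D-\sum_iq_ix(q_i)$, where expected revenue $R$ is nondecreasing in each $q_i$. On $[0,s]^3$,
\[
-2\frac{\partial D}{\partial q_i}\ge2au^2=2ru^5>r\Big(1+\frac{3s}u\Big)\ge\frac{d}{dq_i}\big[q_ix(q_i)\big].
\]
So the bound is largest when every $q_i=s$. There $R=2r$ and $D=ru^3$, and the bound equals
\[
2r-2ru^3-3rs=r(3s-6s^2+2s^3).
\]
This exceeds $9rs^2$, so it bounds the VCG profit in all cases. It is smaller than \eqref{pabex} by $rs^3$.
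\end{proof}

\end{document}
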